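\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator*{\argmax}{argmax}

\begin{document}
\title{Myopic Learning and Kirman's Convergence Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When competing sellers repeatedly fit a linear demand curve to their own prices and sales, and post the price that looks best, do prices converge? The question goes back to Kirman (1975, 1983). Limits have been exhibited for specially built initial histories, while Brousseau and Kirman (1992) argued that the convergence seen in simulations is in general only apparent. We prove that in Kirman's linear duopoly, with demand positive on the range of feasible prices, both prices converge from every initial history. Behind this lies a result that needs no demand model. Against \emph{every} nonnegative sequence of sales, a myopic least-squares seller's prices \emph{settle}: their time-averaged squared distance from a single value tends to zero. Prices therefore settle on every sample path, for any number of sellers, any demand system, and any noise that keeps sales nonnegative. In this generality, settling cannot be strengthened to convergence. We follow Wu and Zeevi (2026) in sorting price paths by their cumulative variance, and show that once this variance passes an explicit threshold, the sales-weighted average price is monotone.
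\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Background}
The simplest data-driven pricing rule regresses past sales on past prices and maximizes the fitted revenue. It uses no information about competitors and makes no deliberate experiments. \citet{kirman75,kirman83} studied two firms that follow this rule and found that they can end up with mistaken beliefs that their data never contradict. The resulting prices fill a continuum that includes prices above the competitive level. For this reason the rule has become a basic model in the study of algorithmic collusion \citep{cooper15,baek26,wu26}.

Describing the prices at which the rule could come to rest does not show that it comes to rest. Each seller's data depend on the other sellers' estimates, so every regression is misspecified in a way that changes over time. Prices might cycle or drift forever.

\subsection{Motivation}

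\paragraph{Kirman's problem.}
Consider two sellers with linear, noiseless demand, each of whom estimates an intercept and a slope and omits the rival's price. Do their prices converge from an arbitrary initial history? Kirman, and later \citet[\S4.3]{cooper15}, constructed short initial histories after which prices freeze. From other starting points, simulated prices slow down, but so would a slowly wandering process whose $n$th observation has weight $1/n$. \citet{bk92} took this view and called the convergence ``apparent.'' To our knowledge, convergence from arbitrary initial histories has remained open, even for symmetric sellers.

\paragraph{The role of price variance.}
\citet{wu26} study sellers who add random perturbations to the same kind of rule. Their idea is to classify price paths by the cumulative price variance $J_n$. A running mean cannot move without creating variance, so average prices converge when $J_n$ grows slowly enough. Also, a seller whose variance dwarfs that of its rivals learns its true slope. These observations dispose of Kirman's problem whenever one seller's variance stays bounded. Without perturbations, however, nobody chooses $J_n$. It is produced by the feedback between estimates and prices, and could conceivably grow linearly. We show that a large variance imposes a constraint of its own: it fixes, once and for all, the direction in which the seller's price reacts to a surprise in sales.

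\subsection{Contributions}
We study sellers who maximize least-squares fitted revenue over a bounded interval. Table~\ref{tab:summary} summarizes the results.
\begin{enumerate}
\item Once $J_n$ reaches twice the square of the price ceiling, the sales-weighted average price is monotone, whatever sales follow (Section~\ref{sec:ratchet}).
\item Against every nonnegative sales sequence, prices settle at one value. No assumption is made about competitors, stationarity, or the form of demand. Rare price spikes can persist, so ordinary convergence can fail (Section~\ref{sec:settle}).
\item In the linear duopoly with positive demand, the posted prices themselves converge from every initial history. This answers Kirman's question (Section~\ref{sec:duopoly}).
\item With linear demand and martingale noise, a seller's price converges almost surely whenever its rivals' prices do. In particular, a myopic monopolist's price converges almost surely (Section~\ref{sec:noise}).
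\end{enumerate}

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Sellers & Sales & Conclusion & Result\\
\midrule
any number & arbitrary, nonnegative & prices settle on every path & Theorem~\ref{thm:settle}\\
one & arbitrary, nonnegative & prices need not converge & Proposition~\ref{prop:spikes}\\
two & linear, noiseless & prices converge from every start & Theorem~\ref{thm:kirman}\\
one & linear, noisy & prices converge almost surely & Proposition~\ref{prop:noise}\\
\bottomrule
\end{tabular}
\caption{Main results. The last two rows take expected demand to be positive at all feasible prices.}
\label{tab:summary}
\end{table}

Section~\ref{sec:lit} reviews related work and Section~\ref{sec:model} sets up the model. Section~\ref{sec:dynamics} treats arbitrary sales, Section~\ref{sec:convergence} treats linear markets, and Section~\ref{sec:discussion} lists what remains open. Proofs are in the appendices.

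\section{Literature Review}\label{sec:lit}

\paragraph{Least squares in oligopoly.}
The rest points of the rule are studied by \citet{kirman75,kirman83}, \citet{bk92}, and \citet{cooper15}, and for more than two firms by \citet{akt13}. The closest recent work is \citet{baek26}, whose pricing rule is the one used here. For symmetric linear demand they derive a differential equation that describes prices when the initial sample and the horizon grow in proportion. They show that its prices are supracompetitive when it starts in certain cones, using the forward invariance of price movements that share a sign, and they locate its duopoly limits for any starting point. We treat the exact process over an infinite horizon from a fixed history. Our invariant concerns one seller at a time and does not involve the demand system.

\paragraph{Sellers who explore.}
\citet{lin25}, \citet{light26}, and \citet{wu26} study markets with continuing price perturbations. We borrow two tools from \citet{wu26}. One is their use of variance to control the motion of the mean, which gives convergence of average prices on paths where $J_n\le n/(\log n)^{2+\epsilon}$ eventually. The other is their variance-dominance bound on the omitted-variable bias. Our results concern the unperturbed rule and place no condition on the growth of $J_n$.

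\paragraph{Myopic monopolists.}
Iterated least squares can miss the optimal action with positive probability \citep{lai82,denboer14}. \citet{kaji26} show that a correctly specified Gaussian Bayesian with a regular decision rule has convergent actions and an incorrect limiting belief, almost surely and at Lebesgue-almost every parameter. They too use the fact that the average action cannot move without adding variance. Proposition~\ref{prop:noise} says nothing about whether the limit is correct, but it has no exceptional set of parameters and does not need Gaussian noise.

\paragraph{Misspecified learning.}
A misspecified Bayesian monopolist can cycle forever \citep{nyarko91}. \citet{hks21} prove convergence in a class of one-dimensional models, and \citet{epy21} describe action frequencies by a differential inclusion. Our sellers estimate two parameters each, and Theorem~\ref{thm:settle} assumes no probabilistic model. One step in the proof of Theorem~\ref{thm:kirman} is the classical quadrant argument for planar cooperative systems; see \citet{smith98}.

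\section{Model}\label{sec:model}

\subsection{Demand Model}
In period $n=1,2,\ldots$ a seller posts a price $p_n\in[l,u]$, where $0\le l<u<\infty$, and observes sales $d_n\ge0$. In Section~\ref{sec:dynamics} this is all we assume. Sales may be unbounded, may vanish, and may be chosen by an adversary who sees the price.

In Section~\ref{sec:convergence} there are $N$ sellers, indexed by a second subscript, and
\begin{equation}\label{eq:demand}
d_{n,i}=\alpha_i+\beta_ip_{n,i}+\sum_{j\ne i}\gamma_{i,j}p_{n,j}+\varepsilon_{n,i},\qquad \beta_i<0,\quad n\ge1.
\end{equation}
Demand is \emph{positive} if $\alpha_i+\beta_ip_i+\sum_{j\ne i}\gamma_{i,j}p_j>0$ on $[l,u]^N$ for each $i$. By \emph{martingale noise} we mean that, given the history through period $n$, each $\varepsilon_{n+1,i}$ has mean zero and variance at most a constant $\sigma^2$.

\subsection{Learning and Pricing Dynamics}
The seller starts with an \emph{initial history} of $n_0\ge2$ periods. It is arbitrary, except that its prices are not all equal and its total revenue is positive. For $n\ge n_0$, let $f_n(z)=a_n+b_nz$ be the ordinary least-squares line through $(p_t,d_t)_{t\le n}$. A \emph{myopic} seller posts
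\begin{equation}\label{eq:rule}
p_{n+1}=\argmax_{z\in[l,u]}\ z f_n(z).
\end{equation}
The maximizer is unique, even if the fitted line slopes upward (Appendix~\ref{app:greedy}).

\paragraph{Other interpretations.}
A constant unit cost $c\le l$ is covered by letting $p_n$ denote the margin over $c$. Quantity competition is covered by letting $p_n$ denote output and $d_n$ the market price net of unit cost, as long as the latter is nonnegative.

\subsection{Convergence Concepts}
\begin{definition}[Settling]
Prices \emph{settle} at $p_\infty$ if $\frac1n\sum_{t\le n}(p_t-p_\infty)^2\to0$.
\end{definition}
Equivalently, for every $\delta>0$, the fraction of periods with $|p_t-p_\infty|>\delta$ tends to zero. This is stronger than convergence of the average price, since it also rules out cycles. It is weaker than \emph{convergence}, which always means $p_n\to p_\infty$.

\section{Myopic Dynamics and the Ratchet}\label{sec:dynamics}

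\paragraph{Three statistics.}
Let $\bar d_n=\frac1n\sum_{t\le n}d_t$. The average price, the cumulative price variance, and the sales-weighted average price are
\[
m_n=\frac1n\sum_{t\le n}p_t,\qquad J_n=\sum_{t\le n}(p_t-m_n)^2,\qquad q_n=\frac{\sum_{t\le n}p_td_t}{\sum_{t\le n}d_t}.
\]
All four quantities are positive for $n\ge n_0$, and $J_n$ is nondecreasing. Because sales are nonnegative,
\begin{equation}\label{eq:between}
q_{n+1}\text{ lies between }q_n\text{ and }p_{n+1}.
\end{equation}

\paragraph{Myopic prices.}
As shown in Appendix~\ref{app:greedy}, $p_{n+1}$ is obtained by clipping to $[l,u]$ the value
\begin{equation}\label{eq:target}
\tilde p_{n+1}=
\begin{cases}
\dfrac{m_n}{2}+\dfrac{J_n}{2n(m_n-q_n)}, & m_n>q_n,\\[8pt]
+\infty, & m_n\le q_n.
\end{cases}
\end{equation}
Thus sales affect the next price only through $q_n$.

\subsection{The Ratchet}\label{sec:ratchet}
Call the seller \emph{rising} at time $n$ if $\tilde p_{n+1}\ge q_n$, and \emph{falling} if $\tilde p_{n+1}\le q_n$. At least one label always applies. By \eqref{eq:between}, it gives the direction of the next move of $q_n$. The next result, proved in Appendix~\ref{proof:ratchet}, says that enough variance makes the label permanent.

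\begin{proposition}[Ratchet]\label{prop:ratchet}
Suppose $n\ge n_0$ and $J_n\ge2u^2$. A seller who is rising at time $n$ is rising at all later times, and a seller who is falling at time $n$ is falling at all later times. In particular, $(q_t)_{t\ge n}$ is monotone.
\end{proposition}

\paragraph{Discussion.}
A falling seller prices below its historical average. If sales turn out high, it concludes that demand is very sensitive to price, and cuts further. If sales turn out low, it raises the price, but even zero sales are not low enough to carry the price above $q_n$. No sequence of observations gets it out.

\subsection{Market Outcome under Arbitrary Demand}\label{sec:settle}
A bounded variance forces the average price to converge, and an unbounded one engages the ratchet. Together the two cases give the following theorem, proved in Appendix~\ref{proof:settle}.

\begin{theorem}[\textbf{Prices always settle}]\label{thm:settle}
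For every initial history and every nonnegative sales sequence, the prices of a myopic seller settle at some $p_\infty\in[l,u]$. In particular, $m_n\to p_\infty$ and $J_n=o(n)$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item if $J_n$ is bounded, then $p_n\to p_\infty$;
\item if $J_n\to\infty$, then $q_n$ is eventually monotone and $q_n\to p_\infty$.
\end{enumerate}
\end{theorem}

\paragraph{Discussion.}
Monotonicity of $q_n$ is not enough on its own, because $q_n$ ignores periods without sales. For a rising seller, the proof bounds the accumulated variance by the motion of $q_n$. This reverses the direction of the mixture-variance inequality of \citet{wu26}, which bounds the motion of the mean by the variance. It also shows that the linear variance growth that their sellers have an incentive to create never arises from myopic feedback alone.

Since the theorem holds path by path, it applies to each seller in a market separately.

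\begin{corollary}[Markets]\label{cor:market}
With any number $N$ of myopic sellers and nonnegative sales, the price vector $\mathbf p_n$ settles, coordinate by coordinate, at some $\mathbf p_\infty$ on every sample path. If $d_{n,i}=\lambda_i(\mathbf p_n)+\varepsilon_{n,i}$ with $\lambda_i$ continuous on $[l,u]^N$ and martingale noise, then seller $i$'s average revenue converges almost surely to $p_{\infty,i}\lambda_i(\mathbf p_\infty)$.
\end{corollary}

The first statement covers logit demand, demand truncated at zero, and capacity-constrained markets with no pure equilibrium. The limit depends on the path and need not be a Nash equilibrium.

\paragraph{Sharpness.}
Under the hypotheses of Theorem~\ref{thm:settle}, settling cannot be replaced by convergence. The construction is in Appendix~\ref{proof:spikes}.

\begin{proposition}[Persistent spikes]\label{prop:spikes}
For $[l,u]=[1,2]$ there are an initial history and a nonnegative sales sequence for which $p_n$ does not converge.
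\end{proposition}

\section{Convergence of Posted Prices}\label{sec:convergence}
We now show that two classical linear markets cannot produce such spikes.

\subsection{Kirman's Duopoly}\label{sec:duopoly}
Take $N=2$ and $\varepsilon\equiv0$ in \eqref{eq:demand}, and write $\gamma_1=\gamma_{1,2}$ and $\gamma_2=\gamma_{2,1}$. Seller $i$ is \emph{priced out} if $\bar d_{n,i}\to0$. The proof of the next theorem is in Appendix~\ref{proof:kirman}.

\begin{theorem}[\textbf{Convergence in the duopoly}]\label{thm:kirman}
Suppose both sellers are myopic and $\gamma_1\gamma_2>0$. On every path with nonnegative sales on which neither seller is priced out, both prices converge. In particular, if demand is positive, both prices converge from every initial history.
\end{theorem}

\paragraph{Discussion.}
The proof splits according to the two variances. If both are bounded, Theorem~\ref{thm:settle}(i) applies. If only one is bounded, the other seller is variance-dominant in the sense of \citet{wu26} and learns its true slope. If both diverge, the ratchet makes each price change a multiple, of fixed sign, of that seller's forecast error. We show that the two forecast errors change sign only finitely often, so both prices are eventually monotone.

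\paragraph{The limit is self-sustaining.}
Let $d_{\infty,i}$ be seller $i$'s demand at the limit prices. If $p_{\infty,i}\in(l,u)$, the first-order condition in \eqref{eq:rule} gives
\[
b_{n,i}=-\frac{\bar d_{n,i}}{2p_{n+1,i}-m_{n,i}}\longrightarrow-\frac{d_{\infty,i}}{p_{\infty,i}},\qquad a_{n,i}\longrightarrow2d_{\infty,i}.
\]
The limiting line predicts sales correctly at the limit price and makes that price optimal. These are the rest points that Kirman described.

\paragraph{Interpreting the conditions.}
The sellers need not be symmetric, and the cross effects need not be small. The condition $\gamma_1\gamma_2>0$ covers substitutes, complements, and quantity competition. The price bounds make \eqref{eq:rule} well defined when a fitted line slopes upward. Appendix~\ref{app:unconstrained} states the result for the recursion without bounds.

\subsection{Noisy Markets}\label{sec:noise}
The following result, proved in Appendix~\ref{proof:noise}, shows that noise cannot keep one seller's price moving after the other prices have converged.

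\begin{proposition}[Convergence against convergent rivals]\label{prop:noise}
Consider \eqref{eq:demand} with $N\ge1$, positive demand, martingale noise, and nonnegative sales. Let seller $i$ be myopic. Almost surely, if the prices of all other sellers converge, then so does $p_{n,i}$. In particular, the price of a myopic monopolist converges almost surely.
\end{proposition}

\section{Discussion}\label{sec:discussion}

\paragraph{Summary.}
Myopic least-squares pricing settles in every environment with nonnegative sales, and it converges in Kirman's duopoly with positive demand. The first fact is a property of the algorithm rather than of the market. A stable price under this rule is therefore no evidence that demand has been learned, that the market is in equilibrium, or even that demand has stopped changing.

\paragraph{Limitations and Future Directions.}
For linear markets with three or more sellers, and for the duopoly with noise, we prove settling but not convergence. Whether spikes of vanishing frequency can persist there remains open. We give no rates and do not identify which limit a given history selects. Nonnegative sales are used in \eqref{eq:between}, so additive Gaussian noise is not covered. Neither are rules that perturb prices, project parameter estimates, or discount old data.

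\begin{thebibliography}{99}
\bibitem[Anufriev et~al.(2013)]{akt13} M.~Anufriev, D.~Kop\'anyi, and J.~Tuinstra (2013). Learning cycles in Bertrand competition with differentiated commodities and competing learning rules. \emph{Journal of Economic Dynamics and Control} 37, 2562--2581.
\bibitem[Baek et~al.(2026)]{baek26} J.~Baek, V.~F. Farias, and F.~Wu (2026). Misspecified estimate-then-optimize leads to supra-competitive prices. arXiv:2605.16064.
\bibitem[Brousseau and Kirman(1992)]{bk92} V.~Brousseau and A.~Kirman (1992). Apparent convergence of learning processes in mis-specified games. In B.~Dutta et al., eds., \emph{Game Theory and Economic Applications}. Springer.
\bibitem[Cooper et~al.(2015)]{cooper15} W.~L. Cooper, T.~Homem-de-Mello, and A.~J. Kleywegt (2015). Learning and pricing with models that do not explicitly incorporate competition. \emph{Operations Research} 63, 86--103.
\bibitem[den Boer and Zwart(2014)]{denboer14} A.~V. den Boer and B.~Zwart (2014). Simultaneously learning and optimizing using controlled variance pricing. \emph{Management Science} 60, 770--783.
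\bibitem[Esponda et~al.(2021)]{epy21} I.~Esponda, D.~Pouzo, and Y.~Yamamoto (2021). Asymptotic behavior of Bayesian learners with misspecified models. \emph{Journal of Economic Theory} 195, 105260.
\bibitem[Heidhues et~al.(2021)]{hks21} P.~Heidhues, B.~K\H{o}szegi, and P.~Strack (2021). Convergence in models of misspecified learning. \emph{Theoretical Economics} 16, 73--99.
\bibitem[Kaji et~al.(2026)]{kaji26} T.~Kaji, M.~Kandori, and Y.~Yamamoto (2026). Persistent misperception with correctly specified models, Part I: General smooth policy. arXiv:2611.39026.
\bibitem[Kirman(1975)]{kirman75} A.~Kirman (1975). Learning by firms about demand conditions. In R.~H. Day and T.~Groves, eds., \emph{Adaptive Economic Models}. Academic Press.
\bibitem[Kirman(1983)]{kirman83} A.~Kirman (1983). On mistaken beliefs and resultant equilibria. In R.~Frydman and E.~S. Phelps, eds., \emph{Individual Forecasting and Aggregate Outcomes}. Cambridge University Press.
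\bibitem[Lai and Robbins(1982)]{lai82} T.~L. Lai and H.~Robbins (1982). Iterated least squares in multiperiod control. \emph{Advances in Applied Mathematics} 3, 50--73.
\bibitem[Light and Wang(2026)]{light26} B.~Light and W.~Wang (2026). Conjectural variations in competitive dynamic pricing: A learning foundation via experimentation design and feedback structure. arXiv:2602.12888.
\bibitem[Lin and Sar{\i}ta\c{c}(2025)]{lin25} M.~Lin and \"O.~Sar{\i}ta\c{c} (2025). Competition in pricing algorithms: Stability, exploration, and supracompetitive outcomes. SSRN 5958355.
\bibitem[Nyarko(1991)]{nyarko91} Y.~Nyarko (1991). Learning in mis-specified models and the possibility of cycles. \emph{Journal of Economic Theory} 55, 416--427.
\bibitem[Smith(1998)]{smith98} H.~L. Smith (1998). Planar competitive and cooperative difference equations. \emph{Journal of Difference Equations and Applications} 3, 335--357.
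\bibitem[Wu and Zeevi(2026)]{wu26} Y.~Wu and A.~Zeevi (2026). Oblivious learning and collusive pricing. arXiv:2606.05363.
\end{thebibliography}

\appendix

\section{Additional Details}

\subsection{The Myopic Price}\label{app:greedy}
Throughout the appendices we use the notation
\begin{gather*}
K_n(x,z)=\sum_{t\le n}(p_t-x)(p_t-z)=J_n+n(m_n-x)(m_n-z),\qquad W_n(z)=K_n(z,2z),\\
y_n=p_{n+1}-m_n,\qquad e_n=d_{n+1}-f_n(p_{n+1}).
\end{gather*}
When $n$ is fixed we abbreviate $m=m_n$, $q=q_n$, $J=J_n$, $p=p_{n+1}$, and $\tilde p=\tilde p_{n+1}$.

The least-squares slope is $b_n=\sum_{t\le n}(p_t-m)d_t/J=n\bar d_n(q-m)/J$. Hence
\begin{equation}\label{eq:fit}
f_n(z)=\bar d_n+b_n(z-m)=\frac{\bar d_n}{J}K_n(q,z).
\end{equation}
So $p$ maximizes $zK_n(q,z)$ on $[l,u]$, and the derivative of this function is $K_n(q,2z)$.

If $m>q$, then
\begin{equation}\label{eq:foc}
K_n(q,2z)=2n(m-q)(\tilde p-z),
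\end{equation}
and the unique maximizer is $\tilde p$ clipped to $[l,u]$. If $m\le q$, then $K_n(q,\cdot)$ is nondecreasing and is at least $J>0$ on $[m,\infty)$. For $l\le z<u$ we then have $zK_n(q,z)\le zK_n(q,u)<uK_n(q,u)$, so the unique maximizer is $u$. This proves \eqref{eq:target}.

\begin{lemma}[Signs]\label{lem:signs}
The numbers $W_n(q)$ and $\tilde p-q$ have the same sign. Moreover:
\begin{enumerate}[label=(\alph*)]
\item if the seller is rising, then $p\ge q$, $p>m/2$, and $K_n(q,2p)\ge0$;
\item if the seller is falling, then $m/2<p\le q<m$ and $K_n(q,2p)\le0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $m\le q$, then $\tilde p=\infty$ and $p=u$, while $K_n(q,2q)$ and $K_n(q,2u)$ are at least $J$. Now let $m>q$, so that $\tilde p>m/2$. Since $q\in[l,u]$, a rising seller has $p=\min\{\tilde p,u\}$ and a falling seller has $p=\max\{\tilde p,l\}$. All claims follow from this and \eqref{eq:foc}.
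\end{proof}

\subsection{The Recursion without Price Bounds}\label{app:unconstrained}
\begin{corollary}
In the noiseless duopoly, let $\alpha_i>0$ and $0<\gamma_i<-\beta_i$. Let the initial prices be nonnegative and put $p_{n+1,i}=-a_{n,i}/(2b_{n,i})$ for $n\ge n_0$. If all fitted slopes are negative, all sales are nonnegative, and neither seller is priced out, then both prices converge.
\end{corollary}
\begin{proof}
We have $p_{n+1,i}=m_{n,i}/2+\bar d_{n,i}/(2|b_{n,i}|)$, so prices stay nonnegative. If seller $i$ has the higher price in period $n$, then $0\le d_{n,i}\le\alpha_i+(\beta_i+\gamma_i)p_{n,i}$. Hence all prices are at most $u=\max_i\alpha_i/(|\beta_i|-\gamma_i)$. The path therefore satisfies \eqref{eq:rule} on $[0,u]$, and Theorem~\ref{thm:kirman} applies.
\end{proof}
We make no claim about the formal continuation of this recursion through negative sales, or through positive fitted slopes, where the formula minimizes fitted revenue.

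\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:ratchet}}\label{proof:ratchet}
\begin{lemma}[Sign propagation]\label{lem:propagation}
Let $J_n\ge2u^2$.
\begin{enumerate}[label=(\alph*)]
\item If the seller is rising at time $n$, then $W_{n+1}(z)\ge0$ for $z\in[q_n,p_{n+1}]$, with strict inequality if $z<p_{n+1}$.
\item If the seller is falling at time $n$, then $W_{n+1}(z)\le0$ for $z\in[p_{n+1},q_n]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By definition, $W_{n+1}(z)=W_n(z)+(p-z)(p-2z)$. Also,
\[
W_n(z)-K_n(q,2p)=n\big[(m-z)(m-2z)-(m-q)(m-2p)\big]=n\big[2(p-z)(m-q)+(z-q)(2z-m)\big].
\]
Therefore
\begin{equation}\label{eq:key}
W_{n+1}(z)=K_n(q,2p)+(p-z)\big[2n(m-q)+p-2z\big]+n(z-q)(2z-m).
\end{equation}

(a) Let $q\le z\le p$. Since $(p-z)(p-2z)\ge-(p-z)z\ge-u^2/4$, we have $W_{n+1}(z)>0$ whenever $W_n(z)\ge u^2$. Suppose instead that $W_n(z)<u^2$. Then
\[
n(m-z)(2z-m)=J-W_n(z)>u^2.
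\]
This forces $m/2<z<m$. As $0<2z-m<u$, it also gives $n(m-q)\ge n(m-z)>u$. The bracket in \eqref{eq:key} thus exceeds $2u-z>0$. By Lemma~\ref{lem:signs}(a), all three terms in \eqref{eq:key} are nonnegative, and the second is positive if $z<p$.

(b) Let $p\le z\le q$. By Lemma~\ref{lem:signs}, $W_n(q)\le0$, that is, $n(m-q)(2q-m)\ge J\ge2u^2$. Since $0<2q-m<u$, we get $n(m-q)\ge2u$, so the bracket in \eqref{eq:key} is positive. Also $2z-m\ge2p-m>0$. By Lemma~\ref{lem:signs}(b), all three terms in \eqref{eq:key} are nonpositive.
\end{proof}

By \eqref{eq:between} we may take $z=q_{n+1}$ in Lemma~\ref{lem:propagation}. Lemma~\ref{lem:signs} at time $n+1$ then shows that the label is preserved for one period. Since $J_{n+1}\ge J_n$, induction preserves it forever. Monotonicity of $q_t$ follows from \eqref{eq:between} and Lemma~\ref{lem:signs}. \qed

\subsection{Proof of Theorem~\ref{thm:settle} and Corollary~\ref{cor:market}}\label{proof:settle}
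We use Kronecker's lemma: if $\sum_t v_t/(t+1)$ converges, then $\frac1n\sum_{t<n}v_t\to0$. If $J_n\to\infty$, Proposition~\ref{prop:ratchet} shows that the seller is eventually always falling or eventually always rising. So there are three cases.

\paragraph{Case 1: $J_n$ is bounded.}
This is the simplest instance of the variance argument of \citet{wu26}. By Lemma~\ref{lem:update}(a), $\sum_ny_n^2<\infty$. Thus $y_n\to0$, and Cauchy--Schwarz gives
\[
\sum_n|m_{n+1}-m_n|=\sum_n\frac{|y_n|}{n+1}<\infty.
\]
Hence $m_n$ converges, and $p_{n+1}=m_n+y_n$ has the same limit.

\paragraph{Case 2: $J_n\to\infty$ and the seller is eventually falling.}
For large $n$ we have $p_{n+1}\le q_n<m_n$, so $y_n<0$. Hence $m_n$ decreases to some $p_\infty$ and $\sum_n|y_n|/(n+1)<\infty$. By Kronecker's lemma, the averages of $|y_n|$ tend to zero. Since
\[
(p_{n+1}-p_\infty)^2\le2u|y_n|+2(m_n-p_\infty)^2,
\]
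prices settle at $p_\infty$. The eventually monotone sequence $q_n$ has a limit, and averaging $p_{n+1}\le q_n<m_n$ shows that this limit is $p_\infty$.

\paragraph{Case 3: $J_n\to\infty$ and the seller is eventually rising.}
Now $q_n$ eventually increases to some $p_\infty>0$. Define
\[
\Psi_n=\max_{z\in[l,u]}zK_n(q_n,z).
\]
Taking $z=q_n$ gives
\begin{equation}\label{eq:psilower}
\Psi_n\ge q_n\sum_{t\le n}(p_t-q_n)^2.
\end{equation}
We claim that, for all large $n$,
\begin{equation}\label{eq:psistep}
\Psi_{n+1}\le\Psi_n+u^2(n+1)(q_{n+1}-q_n)+\frac{u^5}{2J_n}.
\end{equation}
The increments of $q_n$ are summable and $J_n\to\infty$, so \eqref{eq:psistep} and Kronecker's lemma give $\Psi_n=o(n)$. By \eqref{eq:psilower} and $q_n\to p_\infty>0$, prices then settle at $p_\infty$.

To prove \eqref{eq:psistep}, fix a large $n$ and $z\in[l,u]$. From the definition of $K_{n+1}$,
\[
zK_{n+1}(q_{n+1},z)=zK_n(q,z)+z(p-q)(p-z)+(q_{n+1}-q)\,z\sum_{t\le n+1}(z-p_t).
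\]
The last term is at most $u^2(n+1)(q_{n+1}-q)$. It remains to show that
\begin{equation}\label{eq:own}
zK_n(q,z)+z(p-q)(p-z)\le\Psi_n+\frac{u^5}{2J}.
\end{equation}
This is clear if $z\ge p$, because $p\ge q$. Let $h=p-z>0$. The function $K_n(q,\cdot)$ is affine and $\Psi_n=pK_n(q,p)$, so
\[
\Psi_n-zK_n(q,z)=hK_n(q,p+z).
\]
We check that $K_n(q,p+z)\ge Jh/(2u)$, using $K_n(q,m)=J$.
\begin{itemize}
\item If $m\le q$, then $K_n(q,\cdot)$ is nondecreasing and $p+z\ge u\ge m$. So $K_n(q,p+z)\ge J$.
\item If $m>q$ and $p+z\le m$, then $K_n(q,\cdot)$ is decreasing, and again $K_n(q,p+z)\ge J$.
\item If $m>q$ and $p+z>m$, then $p+z=\omega m+(1-\omega)2p$ with $\omega=h/(2p-m)\in(0,1)$. Since $K_n(q,2p)\ge0$, we get $K_n(q,p+z)\ge\omega J\ge Jh/(2u)$.
\end{itemize}
The left side of \eqref{eq:own} is therefore at most $\Psi_n-Jh^2/(2u)+u^2h$. Maximizing over $h$ gives \eqref{eq:own}.

In all three cases, settling implies $m_n\to p_\infty$ and $J_n\le\sum_{t\le n}(p_t-p_\infty)^2=o(n)$. \qed

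\paragraph{Proof of Corollary~\ref{cor:market}.}
Apply Theorem~\ref{thm:settle} to each seller's realized sales. The empirical distribution of the price vectors then converges weakly to the point mass at $\mathbf p_\infty$. So the average of the continuous function $p_{t,i}\lambda_i(\mathbf p_t)$ converges to its value at $\mathbf p_\infty$. The average of $p_{t,i}\varepsilon_{t,i}$ tends to zero almost surely, by the strong law for martingale differences with bounded variances. \qed

\subsection{Proof of Proposition~\ref{prop:spikes}}\label{proof:spikes}
Let the initial history have $32$ periods, with prices alternating between $1$ and $2$ and all sales equal to $1$. Then $m_{32}=q_{32}=3/2$, $J_{32}=8=2u^2$, and $p_{33}=2$. The seller is rising forever. Put
\[
x_n=p_{n+1}-q_n,\qquad w_n=m_n-q_n.
\]
When $x_n>0$, the values of $q_{n+1}-q_n$ obtainable by choosing $d_{n+1}\ge0$ form the interval $[0,x_n)$. In particular $q_{n+1}<p_{n+1}\le2$, and the strict part of Lemma~\ref{lem:propagation}(a) gives $\tilde p_{n+2}>q_{n+1}$. By induction, $x_n>0$ for all $n\ge32$.

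We choose sales in stages $k=1,2,\ldots$. Stage $k$ uses $\epsilon=2^{-k}/20$ and has two phases.

\paragraph{Quiet phase.}
Set sales to zero for at least one period, and continue until $n\ge1/\epsilon$ and $w_n\le\epsilon$. If this phase never ended, then $w_n>\epsilon$ for all large $n$, while $J_n=o(n)$ by Theorem~\ref{thm:settle}. Then \eqref{eq:target} would give $\limsup_n\tilde p_{n+1}\le1$. This contradicts $\tilde p_{n+1}\ge q_n\ge3/2$.

\paragraph{Surge phase.}
As long as $p_{n+1}<2$, choose sales so that $q_{n+1}-q_n=\min\{x_n/2,2\epsilon\}$. Before each such step $w_n>0$, by \eqref{eq:target}. Hence
\[
m_{n+1}-m_n=\frac{x_n-w_n}{n+1}\le\min\{x_n/4,\epsilon\}=\frac{q_{n+1}-q_n}{2}.
\]
So $w_n$ falls by at least half the increase in $q_n$. It starts at no more than $\epsilon$ and is positive before each step. Therefore $q_n$ increases by at most $4\epsilon$ during the phase.

Suppose the phase never ended. Then $x_n\to0$, so eventually $q_{n+1}-q_n=x_n/2$. The price is interior, so $K_n(q_n,2p_{n+1})=0$ and $nw_n=J_n/(2p_{n+1}-m_n)\ge8/3$. At $z=q_{n+1}$ the first two terms of \eqref{eq:key} are thus nonnegative, and $2z-m_n\ge1$. By \eqref{eq:foc} and \eqref{eq:key},
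\[
x_{n+1}=\frac{W_{n+1}(q_{n+1})}{2(n+1)w_{n+1}}\ge\frac{nx_n/2}{2(n+1)\epsilon}\ge x_n.
\]
This contradicts $0<x_n\to0$.

Every stage therefore ends with a price equal to $2$. On the other hand, $q_n\le3/2+4\sum_k2^{-k}/20=1.7$ throughout, so $m_n<1.8$ at the end of every quiet phase. If $p_n$ converged, its limit would be $2$, and so would that of $m_n$. Hence $p_n$ does not converge. \qed

\subsection{Proof of Theorem~\ref{thm:kirman}}\label{proof:kirman}
We first describe how one seller's price responds to its forecast error.

\begin{lemma}[Signed response]\label{lem:gain}
Suppose sales are bounded, $\liminf_n\bar d_n>0$, and $J_n\to\infty$. For all large $n$ there are numbers $g_n$ and $h_n$ such that
\[
p_{n+2}-p_{n+1}=g_ne_n,\qquad f_{n+1}(p_{n+1})-f_n(p_{n+1})=h_ne_n,
\]
with $h_n\to0$ and $(1+|b_n|+|b_{n+1}|)\,|g_n|\to0$. Moreover, $g_n\ge0$ if the seller is eventually rising, and $g_n\le0$ if it is eventually falling.
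\end{lemma}
\begin{proof}
Write $p=p_{n+1}$ and $\Delta=p_{n+2}-p$. Put
\[
h_n=\frac{K_{n+1}(p,p)}{(n+1)J_{n+1}},\qquad k_n=\frac{W_{n+1}(p)}{(n+1)J_{n+1}}.
\]
Both are at most $2u^2/J_{n+1}$ in absolute value. By Lemma~\ref{lem:update}(b), $f_{n+1}-f_n$ equals $h_ne_n$ at $p$ and $k_ne_n$ at $2p$. By Lemma~\ref{lem:propagation} with $z=p$, for large $n$ we have $k_n\ge0$ for a rising seller and $k_n\le0$ for a falling one.

If $\Delta=0$, set $g_n=0$. Suppose $\Delta\ne0$. Choose $\delta>0$ with $\bar d_n\ge\delta$ for large $n$, and let $b_*=\delta/(2u)$. If $b_n>-b_*$, then $p_{n+1}=u$. Indeed, either $b_n\ge0$, or the fitted revenue is concave and its derivative at $u$ is $\bar d_n+b_n(2u-m_n)>0$. The same holds at time $n+1$. As $\Delta\ne0$, at least one of $b_n$ and $b_{n+1}$ is at most $-b_*$.

Since sales are bounded, $|e_n|=O(1+|b_n|)$, and Lemma~\ref{lem:update}(b) gives $|b_{n+1}-b_n|=o(1)(1+|b_n|)$. For large $n$ it follows that
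\begin{equation}\label{eq:slopes}
b_n\le-b_*/2,\qquad b_{n+1}\le-b_*/2,\qquad |b_n|\le2|b_{n+1}|.
\end{equation}

The derivative of $zf_n(z)$ is $f_n(2z)$. Optimality of $p$ and of $p+\Delta$ on $[l,u]$ gives $f_n(2p)\Delta\le0$ and $f_{n+1}(2p+2\Delta)\Delta\ge0$. Since
\[
f_{n+1}(2p+2\Delta)=f_n(2p)+k_ne_n+2b_{n+1}\Delta,
\]
we obtain $k_ne_n\Delta\ge2|b_{n+1}|\Delta^2>0$. So $e_n\ne0$, the number $g_n=\Delta/e_n$ has the sign of $k_n$, and $|g_n|\le|k_n|/(2|b_{n+1}|)$. Together with \eqref{eq:slopes} and $k_n\to0$, this proves the lemma.
\end{proof}

We turn to the theorem. Throughout, $j$ denotes the rival of $i$. By Theorem~\ref{thm:settle} both average prices converge. Hence $\bar d_{n,i}=\alpha_i+\beta_im_{n,i}+\gamma_im_{n,j}$ converges, and its limit is positive because seller $i$ is not priced out. The fitted slope is
\begin{equation}\label{eq:bias}
b_{n,i}=\beta_i+\gamma_ir_{n,i},\qquad r_{n,i}=\frac1{J_{n,i}}\sum_{t\le n}(p_{t,1}-m_{n,1})(p_{t,2}-m_{n,2}).
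\end{equation}
Cauchy--Schwarz gives the variance-dominance bound of \citet{wu26},
\begin{equation}\label{eq:cs}
|r_{n,i}|\le\sqrt{J_{n,j}/J_{n,i}},\qquad\text{and hence}\qquad r_{n,1}r_{n,2}\le1.
\end{equation}

\paragraph{Step 1: a bounded variance.}
Suppose $J_{n,j}$ is bounded. Then $p_{n,j}$ converges by Theorem~\ref{thm:settle}(i), and so does $p_{n,i}$ if $J_{n,i}$ is bounded too. If $J_{n,i}\to\infty$, then \eqref{eq:bias} and \eqref{eq:cs} give $b_{n,i}\to\beta_i<0$. In that case $\tilde p_{n+1,i}=m_{n,i}/2-\bar d_{n,i}/(2b_{n,i})$ converges, and so does its clipped value. From now on assume that both variances diverge.

\paragraph{Step 2: a recursion for the forecast errors.}
Lemma~\ref{lem:gain} applies to both sellers. Let $\Delta_{n,i}=p_{n+2,i}-p_{n+1,i}=g_{n,i}e_{n,i}$. Then
\begin{align*}
d_{n+2,i}&=d_{n+1,i}+\beta_i\Delta_{n,i}+\gamma_i\Delta_{n,j},\\
f_{n+1,i}(p_{n+2,i})&=f_{n,i}(p_{n+1,i})+h_{n,i}e_{n,i}+b_{n+1,i}\Delta_{n,i}.
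\end{align*}
Subtract the second line from the first and put $E_{n,i}=e_{n,i}/\gamma_i$. This gives
\begin{equation}\label{eq:errors}
E_{n+1,i}=A_{n,i}E_{n,i}+c_{n,i}E_{n,j},
\end{equation}
where
\[
A_{n,i}=1-h_{n,i}+(\beta_i-b_{n+1,i})g_{n,i}\to1,\qquad c_{n,i}=\gamma_jg_{n,j}\to0.
\]
Call a real sequence \emph{one-signed} if it is eventually nonnegative or eventually nonpositive. By Lemma~\ref{lem:gain}, $g_{n,i}$ and $c_{n,i}$ are one-signed. It suffices to show that $E_{n,1}$ and $E_{n,2}$ are one-signed. Each $\Delta_{n,i}=\gamma_ig_{n,i}E_{n,i}$ is then one-signed, so both bounded price sequences are eventually monotone.

\paragraph{Step 3: some seller is eventually falling.}
Say it is seller~2, so that $y_{n,2}<0$ for large $n$. Since $d_{n+1,i}-\bar d_{n,i}=\beta_iy_{n,i}+\gamma_iy_{n,j}$, equation \eqref{eq:bias} gives $E_{n,i}=y_{n,j}-r_{n,i}y_{n,i}$. By \eqref{eq:cs},
\[
E_{n,1}+r_{n,1}E_{n,2}=(1-r_{n,1}r_{n,2})\,y_{n,2}\le0.
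\]
Hence $E_{n,1}\le|r_{n,1}|\,|E_{n,2}|$. Choose $s\in\{-1,1\}$ with $sc_{n,2}\ge0$ for large $n$, and put $F_n=sE_{n,2}$. By \eqref{eq:errors},
\[
F_{n+1}=A_{n,2}F_n+|c_{n,2}|E_{n,1}\le A_{n,2}F_n+|c_{n,2}r_{n,1}|\,|F_n|.
\]
Here $|c_{n,2}r_{n,1}|=|g_{n,1}|\,|b_{n,1}-\beta_1|\to0$ by Lemma~\ref{lem:gain}. So for large $n$, $F_n\le0$ implies $F_{n+1}\le0$. Either this happens at some large time, or $F_n>0$ at all large times. In both cases $E_{n,2}$ is one-signed.

The term $c_{n,1}E_{n,2}$ in \eqref{eq:errors} is now one-signed. Suppose it is eventually nonnegative; the other case is symmetric. Then for large $n$, $E_{n,1}\ge0$ implies $E_{n+1,1}\ge0$. So $E_{n,1}$ is one-signed as well.

\paragraph{Step 4: both sellers are eventually rising.}
Let $s$ be the common sign of $\gamma_1$ and $\gamma_2$, and put $F_n=sE_{n,2}$. Both $g_{n,i}$ are nonnegative for large $n$, so
\[
E_{n+1,1}=A_{n,1}E_{n,1}+|c_{n,1}|F_n,\qquad F_{n+1}=A_{n,2}F_n+|c_{n,2}|E_{n,1}.
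\]
If $E_{n,1}$ and $F_n$ are both nonnegative, or both nonpositive, at some large time, they stay so. Otherwise $E_{n,1}F_n<0$ at all large times, and one of them can change sign only if both do. That would require
\[
|c_{n,1}|\,|F_n|>A_{n,1}|E_{n,1}|\qquad\text{and}\qquad|c_{n,2}|\,|E_{n,1}|>A_{n,2}|F_n|.
\]
Multiplying gives $|c_{n,1}c_{n,2}|>A_{n,1}A_{n,2}$, which is false for large $n$. So both sequences are one-signed.

This proves the first assertion. If demand is positive, then by compactness sales are bounded below by a positive constant on every path, and the second assertion follows. \qed

\subsection{Proof of Proposition~\ref{prop:noise}}\label{proof:noise}
Drop the index $i$, and put
\[
\xi_n=\frac{n}{n+1}\cdot\frac{y_n\varepsilon_{n+1}}{J_{n+1}}.
\]
Both $y_n$ and $J_{n+1}$ are determined by the history through period $n$. So the $\xi_n$ are martingale differences. By Lemma~\ref{lem:update}(a), their conditional variances sum to at most
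\[
\sigma^2\sum_{n\ge n_0}\frac{J_{n+1}-J_n}{J_{n+1}^2}\le\frac{\sigma^2}{J_{n_0}}.
\]
Hence, almost surely, $\sum_n\xi_n$ converges. Also $\bar\varepsilon_n=\frac1n\sum_{t\le n}\varepsilon_t\to0$ almost surely. Fix a path on which both facts hold and the rivals' prices converge. By Theorem~\ref{thm:settle}, $m_n\to p_\infty$, and we may assume $J_n\to\infty$. Since demand is positive, $\bar d_n\to d_\infty>0$.

By \eqref{eq:demand}, $e_n=(\beta-b_n)y_n+\eta_n+\varepsilon_{n+1}$, where $\eta_n=\sum_{j\ne i}\gamma_{i,j}y_{n,j}-\bar\varepsilon_n\to0$. Lemma~\ref{lem:update}(b) gives
\begin{equation}\label{eq:drift}
b_{n+1}-b_n=\frac{n}{(n+1)J_{n+1}}\big[(\beta-b_n)y_n^2+\eta_ny_n\big]+\xi_n.
\end{equation}
In particular, $|b_{n+1}-b_n|=o(1)(1+|b_n|)$.

The price is $p_{n+1}=P(m_n,\bar d_n,b_n)$. Here $P(m,d,b)$ equals $m/2+d/(2|b|)$ clipped to $[l,u]$ if $b<0$, and equals $u$ if $b\ge0$. This function is continuous on $[l,u]\times(0,\infty)\times[-\infty,\infty]$. By compactness,
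\[
p_{n+1}=\psi(b_n)+o(1),\qquad\text{where }\psi(b)=P(p_\infty,d_\infty,b).
\]
The function $\psi$ is continuous and nondecreasing, and it is strictly increasing wherever its value lies in $(l,u)$.

Suppose $p_n$ does not converge. Then $\psi(\liminf b_n)<\psi(\limsup b_n)$. So there is an interval $I=[c,c']\subset(\liminf b_n,\limsup b_n)$, with $c<c'$, on which $\psi(b)\ne p_\infty$ and $b\ne\beta$. For large $n$ with $b_n\in I$, both $|y_n|$ and $|\beta-b_n|$ are bounded away from zero. The bracket in \eqref{eq:drift} then has the sign of $\beta-b_n$, which is constant on $I$.

Suppose this sign is negative. There are arbitrarily late times $s<t$ with $b_s\le c$, $b_t\ge c'$, and $b_k\in I$ for $s<k<t$. The bound on the increments gives $b_{s+1}\le c+o(1)$. By \eqref{eq:drift},
\[
c'-c-o(1)\le b_t-b_{s+1}\le\sum_{k=s+1}^{t-1}\xi_k.
\]
The right side tends to zero, a contradiction. If the sign is positive, use the downward crossings of $I$ in the same way. \qed

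\subsection{Technical Lemma}
\begin{lemma}[Standard one-step identities]\label{lem:update}
For $n\ge n_0$:
\begin{enumerate}[label=(\alph*)]
\item $m_{n+1}-m_n=\dfrac{y_n}{n+1}$ and $J_{n+1}-J_n=\dfrac{n}{n+1}\,y_n^2$;
\item $f_{n+1}(z)-f_n(z)=\dfrac{K_{n+1}(p_{n+1},z)}{(n+1)J_{n+1}}\,e_n$ for all real $z$, and $b_{n+1}-b_n=\dfrac{n}{n+1}\cdot\dfrac{y_ne_n}{J_{n+1}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first identity in (a) is immediate. The second follows from
\[
J_n+y_n^2=\sum_{t\le n+1}(p_t-m_n)^2=J_{n+1}+(n+1)(m_{n+1}-m_n)^2.
\]
For (b), note that the least-squares line is linear in the vector of sales. If $d_{n+1}$ were replaced by $f_n(p_{n+1})$, the fit to the $n+1$ points would remain $f_n$. So $f_{n+1}-f_n$ is the fit to the sales vector $(0,\ldots,0,e_n)$, namely
\[
z\longmapsto e_n\left[\frac1{n+1}+\frac{(p_{n+1}-m_{n+1})(z-m_{n+1})}{J_{n+1}}\right].
\]
This is the first formula. The second follows from $p_{n+1}-m_{n+1}=ny_n/(n+1)$.
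\end{proof}

\end{document}
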